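\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mI}{\mathcal I}
\newcommand{\mF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Error Bound\\ for Robust Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the estimation of a low-rank matrix from noisy observations of a few of its entries, some of which are corrupted. Klopp, Lounici and Tsybakov bounded the error of a least squares estimator penalized by the nuclear norm and by a decomposable norm of the corruptions. We give a short proof of their general theorem. We show that their condition on the tuning parameters forces the estimated corruptions to be exactly zero on the clean entries. What remains is a problem about one matrix. We settle it with a single inequality for the sampling operator, proved without cone conditions or peeling. The only concentration result used is the bounded differences inequality. The bound we obtain is somewhat stronger than the original one.
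\end{abstract}

\section{Introduction}

A matrix of low rank is determined by far fewer numbers than it has entries, and matrix completion exploits this to infer the whole matrix from a small sample. Without noise, nuclear norm minimization recovers an incoherent matrix exactly \cite{CT,Gross,Recht}. With noise, penalized least squares attains nearly optimal rates, and incoherence can be replaced by a bound on the entries \cite{KoLT,NW,Klopp}.

In \textit{robust matrix completion}, part of the sample is also corrupted. One observes pairs $(X_i,Y_i)$ with
\begin{equation}\label{model}
Y_i=\ip{X_i}{L_0+S_0}+\xi_i,\qquad i=1,\dots,N.
\end{equation}
Here $L_0\in\mathbb R^{m_1\times m_2}$ has low rank, $S_0$ is a sparse matrix of corruptions, and the $\xi_i$ are noise variables. Each $X_i$ has one entry equal to one and all other entries equal to zero. The goal is to estimate $L_0$ and $S_0$ without knowing which observations are corrupted.

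When every entry is seen, this is the matrix decomposition problem, studied by Chandrasekaran et al.\ \cite{CSPW} and Cand\`es et al.\ \cite{CLMW} without noise and by Agarwal et al.\ \cite{ANW} with noise. Partial noiseless observations are treated in \cite{CLMW,CXCS,Li}. The noisy and incomplete case is due to Klopp, Lounici and Tsybakov \cite{KLT}. Their main result, \cite[Theorem 1]{KLT}, is an error bound for a general class of regularizers, from which they derive rates for columnwise and entrywise corruptions. Elsener and van de Geer \cite{EvdG} and Thompson \cite{Thompson} later analyzed other estimators, based on robust losses.

The proof in \cite{KLT} follows the errors on $L_0$ and $S_0$ together. It establishes an approximate cone condition for each of them and a preliminary rate for the second. It then uses two restricted strong convexity properties, one of them over a constrained set of pairs of matrices, obtained by peeling. We know of no other proof of this theorem.

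The present paper shows that none of these constructions is needed. Let $(\hat L,\hat S)$ be the estimator and let $\mI$ be the set of clean entries. The argument has three steps.
\begin{enumerate}
\item Erasing the entries of $\hat S$ on $\mI$ lowers the objective unless they are already zero. Hence $\hat S$ vanishes on $\mI$, and no statistical analysis of $\hat S$ is required.
\item We compare $(\hat L,\hat S)$ with $(L_0,\hat S)$ rather than with $(L_0,S_0)$. The second penalty cancels. One inequality then controls both the empirical norm and the nuclear norm of $\hat L-L_0$.
\item These two norms control the population norm of \textit{every} matrix with bounded entries. To prove this, we subtract the nuclear norm inside a single supremum. The Rademacher version of that supremum is zero with probability at least $1/2$, so concentration makes it small.
\end{enumerate}

Several ingredients are borrowed. The closest precedent for the first step is the work of Gaucher, Klopp and Robin \cite{GKR}, who show in a related network model that a large columnwise penalty flags no regular node as an outlier. The nuclear norm estimate in the second step is standard; it goes back to \cite{RFP} and is also used in \cite{KLT}. Inequalities of the kind needed in the third step are known, see \cite[Chapter 10]{Wainwright} and \cite{LW,WW}, and are usually proved by peeling. Our proof uses the classical symmetrization and contraction argument \cite{LT}, which tolerates an additive offset, as observed by Meir and Zhang \cite{MZ}. Bellec and Tsybakov \cite{BT} used concentration, in Gaussian regression, to upgrade an event of probability $1/2$ on which the penalty dominates the noise. Our contribution is to notice that the hypotheses of \cite{KLT} permit the first two steps, and to assemble the third without peeling.

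Section \ref{prelim} sets up the notation, the estimator and the assumptions. Section \ref{upper} states the theorem and compares it with \cite{KLT}. Section \ref{examples} specializes it to the two usual types of corruptions. The complete proof is in Appendix \ref{proof}. Appendix \ref{noiseapp} concerns only the reading of the noise assumption.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

\textit{General notation.} For matrices, $\ip AB=\mathrm{tr}(A^\top B)$. We write $\|A\|_*$, $\|A\|$, $\|A\|_2$ and $\|A\|_\infty$ for the nuclear, operator, Frobenius and entrywise maximum norms. The matrix $|A|$ has entries $|A_{jk}|$. For a set of positions $I$, the matrix $A_I$ agrees with $A$ on $I$ and is zero elsewhere.

\medskip
\textit{Notation related to corruptions.} The positions are split into two fixed sets $\mI$ and $\tilde\mI$, and $S_0$ vanishes on $\mI$. The regularizer $\mR$ is a norm on $\mathbb R^{m_1\times m_2}$, with dual norm $\mR^*(A)=\max_{\mR(B)\le1}\ip AB$. It is \textit{absolute} if $\mR(|A|)=\mR(A)$ for all $A$, and \textit{decomposable} if $\mR(A)=\mR(A_{\mI})+\mR(A_{\tilde\mI})$ for all $A$.

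The observations are labeled so that $\Omega=\{1,\dots,n\}$ indexes those that fall in $\mI$ and $\tilde\Omega=\{n+1,\dots,N\}$ those that fall in $\tilde\mI$. The numbers $n\ge1$ and $N$ are not random. The estimator does not use this labeling.

\medskip
\textit{Specific notation.}
\begin{itemize}
\item $d=m_1+m_2$, $r=\mathrm{rank}(L_0)$ and $\varkappa=N/n$ (denoted by \ae{} in \cite{KLT}).
\item $\|A\|_n^2=\frac1n\sum_{i\in\Omega}\ip{X_i}{A}^2$ is the squared empirical norm on the clean sample.
\item With i.i.d.\ Rademacher signs $\epsilon_i$, independent of the data, we put
\[
\Sigma=\frac1N\sum_{i\in\Omega}\xi_iX_i,\qquad W=\frac1N\sum_{i\in\Omega}X_i,\qquad \Sigma_R=\frac1n\sum_{i\in\Omega}\epsilon_iX_i .
\]
\item $\rho=\E\|\Sigma_R\|$ and $\rho_{\mR}=\E\,\mR^*(\Sigma_R)$.
\end{itemize}

\subsection{The convex relaxation}

Let $\ba>0$ be a known bound on $\|L_0\|_\infty$ and $\|S_0\|_\infty$. For $\lambda_1,\lambda_2>0$, set
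\[
\mF(L,S)=\frac1N\sum_{i=1}^N\big(Y_i-\ip{X_i}{L+S}\big)^2+\lambda_1\|L\|_*+\lambda_2\mR(S).
\]
The estimator of \cite{KLT} is any pair
\begin{equation}\label{estimator}
(\hat L,\hat S)\in\argmin_{\|L\|_\infty\le\ba,\ \|S\|_\infty\le\ba}\mF(L,S).
\end{equation}

\subsection{Assumptions on the sampling and on the noise}

The matrices $X_i$, $i\in\Omega$, are i.i.d.\ copies of a matrix $X$ with distribution $\Pi$. Let $\pi_{jk}$ be the probability that $X$ selects the position $(j,k)\in\mI$, and let $\|A\|_{L_2(\Pi)}^2=\E\ip XA^2$. The positions of the corrupted observations within $\tilde\mI$ are arbitrary.

\begin{assumption}\label{sampling}
For some $\mu\ge1$, we have $\pi_{jk}\ge(\mu|\mI|)^{-1}$ for all $(j,k)\in\mI$.
\end{assumption}

Since $|\mI|\le m_1m_2$, this gives
\begin{equation}\label{lower}
\|A_{\mI}\|_2^2\le\mu\,m_1m_2\,\|A\|_{L_2(\Pi)}^2 .
\end{equation}

\begin{assumption}\label{noise}
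For some $\sigma>0$ and $c_1>1$, we have $\E\exp(\xi_i^2/\sigma^2)\le c_1$ for $i=1,\dots,N$.
\end{assumption}

These are Assumptions 1 and 3 of \cite{KLT}, as they are used there. That paper prints the range of $i$ as $1,\dots,n$, but its proof applies the condition to all $N$ observations and treats $c_1$ as a numerical constant. We follow both conventions. Appendix \ref{noiseapp} shows that the original theorem requires them.

\section{Upper bounds for general regularizers}\label{upper}

Put $v=\mu|\tilde\Omega|(\ba^2+\sigma^2\log d)/N$, and let $\mathbf 1_{\tilde\Omega}$ be the indicator matrix of the positions observed in $\tilde\Omega$. The quantities that appear in \cite{KLT} are
\begin{align*}
\Psi_1&=\mu^2m_1m_2\,r\,(\varkappa^2\lambda_1^2+\ba^2\rho^2)+\mu\,\ba^2\sqrt{\frac{\log d}{n}},\\
\Psi_2&=\mu\,\ba\,\mR(\mathbf 1_{\tilde\Omega})\Big(\frac{\ba\rho\lambda_2}{\lambda_1}+\varkappa\lambda_2+\ba\rho_{\mR}\Big),\\
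\Psi_3&=\Psi_3^\circ+\frac{v\,\ba\rho_{\mR}}{\lambda_2},\qquad\text{where}\quad
\Psi_3^\circ=v\Big(\varkappa+\frac{\ba\rho}{\lambda_1}\Big)+\frac{\ba^2|\tilde\mI|}{m_1m_2},\\
\Psi_4&=\mu\,\ba^2\sqrt{\frac{\log d}{n}}+\mu\,\ba\,\mR(\mathbf 1_{\tilde\Omega})(\varkappa\lambda_2+\ba\rho_{\mR})+v\Big(\varkappa+\frac{\ba\rho_{\mR}}{\lambda_2}\Big).
\end{align*}

\begin{theorem}\label{main}
Let $\mR$ be an absolute and decomposable norm, let $\|L_0\|_\infty\le\ba$ and $\|S_0\|_\infty\le\ba$, and let Assumptions \ref{sampling} and \ref{noise} hold. There is an event of probability at least $1-2/d$ on which the following is true. For all $\lambda_1,\lambda_2>0$ such that
\begin{equation}\label{tuning}
\lambda_1\ge4\|\Sigma\|,\qquad \lambda_2\ge4\big(\mR^*(\Sigma)+2\ba\,\mR^*(W)\big),
\end{equation}
every solution of \eqref{estimator} satisfies
\begin{equation}\label{bound}
\hat S_{\mI}=0\qquad\text{and}\qquad
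\frac{\|\hat L-L_0\|_2^2+\|\hat S-S_0\|_2^2}{m_1m_2}\le C\,(\Psi_1+\Psi_3^\circ),
\end{equation}
where $C$ is a numerical constant (depending on $c_1$ only).
\end{theorem}

\noindent\textbf{Remarks.}
\textbf{1.} Theorem 1 of \cite{KLT} asserts that, under \eqref{tuning} and with probability at least $1-4.5/d$, the error in \eqref{bound} is at most $C(\Psi_1+\Psi_2+\Psi_3)$ and $\|\hat S_{\mI}\|_2^2/|\mI|\le C\Psi_4$. Both assertions follow from \eqref{bound}, because $\Psi_2,\Psi_4\ge0$ and $\Psi_3^\circ\le\Psi_3$. Explicit constants are given in \eqref{explicit} below.

\textbf{2.} The event does not depend on $\lambda_1$ or $\lambda_2$, so these may be chosen from the data. We do not use the condition of \cite{KLT} on the row and column marginals of $\Pi$, nor the convention that the unobserved entries of $S_0$ are zero.

\textbf{3.} As in \cite{KLT}, the error on $\tilde\mI$ is controlled only through the bound $\ba$ on the entries. In fact, Steps 2 and 3 of the proof use only that $\hat S$ is feasible, that $\hat S_{\mI}=0$, and that $\hat L$ minimizes $\mF(\cdot,\hat S)$ over $\|L\|_\infty\le\ba$. The same error bound therefore holds for the estimator of \cite{Klopp}, which ignores the corruptions, paired with $\hat S=0$.

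\section{Columnwise and entrywise sparse corruptions}\label{examples}

If $S_0$ has $s$ non-zero columns, let $\tilde\mI$ be the union of these columns, let $\mR$ be the sum of the Euclidean norms of the columns, and put $\theta=s/m_2$. If $S_0$ has $s$ non-zero entries, let $\tilde\mI$ be its support, let $\mR$ be the entrywise $l_1$ norm, and put $\theta=s/(m_1m_2)$. In both cases $\mR$ is absolute and decomposable, and $\theta=|\tilde\mI|/(m_1m_2)$. Substitution in Theorem \ref{main} gives the following.

\begin{corollary}
In either case, under the assumptions and on the event of Theorem \ref{main}, suppose that \eqref{tuning} holds and that $\varkappa\lambda_1\ge\ba\rho$. Then $\hat S$ is zero on every clean column, respectively every clean entry, and the error in \eqref{bound} is at most
\[
C\bigg(\mu^2m_1m_2\,r\,\varkappa^2\lambda_1^2+\mu\,\ba^2\sqrt{\frac{\log d}{n}}+\frac{\mu|\tilde\Omega|(\ba^2+\sigma^2\log d)}{n}+\ba^2\theta\bigg).
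\]
\end{corollary}

In \cite{KLT}, $\lambda_1^2$ is taken of order $\max(\sigma,\ba)^2\log d/(N\min(m_1,m_2))$. The first term is then proportional to $r\max(m_1,m_2)\log(d)/n$, the usual rate of matrix completion. Checking \eqref{tuning} for such fixed choices requires tail bounds on $\Sigma$ and $W$. That question is separate from the general theorem, and we refer to \cite[Sections 4 and 5]{KLT} for it.

\appendix
\bigskip
\noindent{\bf\Large Appendix}

\section{Proof of Theorem \ref{main}}\label{proof}

Assume \eqref{tuning}. Write $\Delta=\hat L-L_0$, so that $\|\Delta\|_\infty\le2\ba$, and put $u_i=\xi_i-\ip{X_i}{\Delta}$. The \textit{residuals} of a pair $(L,S)$ are the numbers $Y_i-\ip{X_i}{L+S}$. The first two steps are deterministic.

\medskip
\textbf{1)} \textit{The matrix $T=\hat S_{\mI}$ is zero.} The pair $(\hat L,\hat S-T)$ is feasible. On $\tilde\Omega$ it has the same residuals as $(\hat L,\hat S)$. For $i\in\Omega$ its residual is $u_i$, while that of $(\hat L,\hat S)$ is $u_i-\ip{X_i}{T}$. By decomposability, $\mR(\hat S)-\mR(\hat S-T)=\mR(T)$. Hence $\mF(\hat L,\hat S)\le\mF(\hat L,\hat S-T)$ gives
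\begin{align*}
\lambda_2\mR(T)&\le\frac1N\sum_{i\in\Omega}\Big(u_i^2-\big(u_i-\ip{X_i}{T}\big)^2\Big)\le\frac2N\sum_{i\in\Omega}u_i\ip{X_i}{T}\\
&\le2\ip{\Sigma}{T}+4\ba\ip{W}{|T|}\le2\big(\mR^*(\Sigma)+2\ba\,\mR^*(W)\big)\mR(T)\le\frac{\lambda_2}2\mR(T).
\end{align*}
Here we used $|\ip{X_i}{T}|=\ip{X_i}{|T|}$ and $\mR(|T|)=\mR(T)$. Therefore $T=0$.

\medskip
\textbf{2)} \textit{An inequality for $\Delta$ alone.} Now use $\mF(\hat L,\hat S)\le\mF(L_0,\hat S)$. For $i\in\Omega$, the residuals of these two pairs are $u_i$ and $\xi_i$, by Step 1. For $i\in\tilde\Omega$, we discard the squared residual on the left and bound the one on the right by $(|\xi_i|+2\ba)^2$. With $\eta=\frac1N\sum_{i\in\tilde\Omega}(|\xi_i|+2\ba)^2$, we get
\begin{equation}\label{basic0}
\varkappa^{-1}\|\Delta\|_n^2\le2\ip{\Sigma}{\Delta}+\lambda_1\big(\|L_0\|_*-\|\hat L\|_*\big)+\eta .
\end{equation}
Let $P$ and $Q$ be the orthogonal projectors onto the kernels of $L_0^\top$ and $L_0$, and let $B=P\Delta Q$. The matrices $L_0$ and $B$ have orthogonal column spaces and orthogonal row spaces, so $\|L_0+B\|_*=\|L_0\|_*+\|B\|_*$. The matrix $\Delta-B=(\Delta-P\Delta)+P(\Delta-\Delta Q)$ has rank at most $2r$. It is orthogonal to $B$, so its Frobenius norm is at most $\|\Delta\|_2$. Two applications of the triangle inequality give
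\[
\|\hat L\|_*\ge\|L_0\|_*+\|B\|_*-\|\Delta-B\|_*\ge\|L_0\|_*+\|\Delta\|_*-2\sqrt{2r}\,\|\Delta\|_2 .
\]
We insert this bound and $2\ip{\Sigma}{\Delta}\le\frac{\lambda_1}2\|\Delta\|_*$ in \eqref{basic0} to obtain
\begin{equation}\label{basic}
\varkappa^{-1}\|\Delta\|_n^2+\frac{\lambda_1}2\|\Delta\|_*\le2\lambda_1\sqrt{2r}\,\|\Delta\|_2+\eta .
\end{equation}

\medskip
\textbf{3)} \textit{From the sample to the whole matrix.} If $\tilde\Omega$ is not empty, Assumption \ref{noise} and convexity give $\E\exp\big(|\tilde\Omega|^{-1}\sum_{i\in\tilde\Omega}\xi_i^2/\sigma^2\big)\le c_1$. By Markov's inequality, with probability at least $1-1/d$,
\begin{equation}\label{eta}
\eta\le\frac2N\sum_{i\in\tilde\Omega}(4\ba^2+\xi_i^2)\le\frac{2|\tilde\Omega|}{N}\big(4\ba^2+\sigma^2\log(c_1d)\big).
\end{equation}
This is trivially true if $\tilde\Omega$ is empty. The event in the theorem is the one on which both \eqref{eta} and the conclusion of Lemma \ref{rsc} below hold.

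Put $q=\varkappa+32\ba\rho/\lambda_1$ and $\nu=\sqrt{\log(d)/n}$. Lemma \ref{rsc}, applied to $\Delta/(2\ba)$, and then \eqref{basic}, multiplied by $q$, yield
\[
\|\Delta\|_{L_2(\Pi)}^2\le\|\Delta\|_n^2+16\ba\rho\|\Delta\|_*+28\ba^2\nu\le q\big(2\lambda_1\sqrt{2r}\,\|\Delta\|_2+\eta\big)+28\ba^2\nu .
\]
Let $x^2$, with $x\ge0$, be the error in \eqref{bound}. On $\mI$, the matrix $\hat S-S_0$ vanishes and \eqref{lower} applies to $\Delta$. On $\tilde\mI$, both matrices have entries bounded by $2\ba$. Since $\|\Delta\|_2\le\sqrt{m_1m_2}\,x$, it follows that
\[
x^2\le\mu\|\Delta\|_{L_2(\Pi)}^2+\frac{8\ba^2|\tilde\mI|}{m_1m_2}\le2bx+\mu q\eta+28\mu\,\ba^2\nu+\frac{8\ba^2|\tilde\mI|}{m_1m_2},
\]
where $b=\mu q\lambda_1\sqrt{2r\,m_1m_2}$. Using $2bx\le x^2/2+2b^2$ and \eqref{eta}, we conclude that
\begin{equation}\label{explicit}
\begin{split}
x^2\le{}&8\mu^2m_1m_2\,r\,(\varkappa\lambda_1+32\ba\rho)^2+56\mu\,\ba^2\sqrt{\frac{\log d}n}\\
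&+\frac{4\mu|\tilde\Omega|\big(4\ba^2+\sigma^2\log(c_1d)\big)}{N}\Big(\varkappa+\frac{32\ba\rho}{\lambda_1}\Big)+\frac{16\ba^2|\tilde\mI|}{m_1m_2}.
\end{split}
\end{equation}
The first line is at most $C\Psi_1$. Since $d\ge2$, the second is at most $C\Psi_3^\circ$. \qed

\medskip
It remains to prove the lemma. We use the bounded differences inequality \cite{McD} in the following form. Let $F$ be a function of $n$ independent random variables that changes by at most $c/n$ when any one of them is changed. Then, for $t\ge0$,
\begin{equation}\label{mcd}
\Prob(F\ge\E F+t)\le e^{-2nt^2/c^2},\qquad \Prob(F\le\E F-t)\le e^{-2nt^2/c^2}.
\end{equation}

\begin{lemma}\label{rsc}
With probability at least $1-1/d$, every matrix $A$ with $\|A\|_\infty\le1$ satisfies
\[
\|A\|_{L_2(\Pi)}^2\le\|A\|_n^2+8\rho\|A\|_*+7\sqrt{\frac{\log d}{n}} .
\]
\end{lemma}

\begin{proof}
All maxima below are over the cube of matrices with entries in $[-1,1]$. Define
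\[
Z=\max_A\big\{\|A\|_{L_2(\Pi)}^2-\|A\|_n^2-8\rho\|A\|_*\big\},\qquad
Z_R=\max_A\big\{4\ip{\Sigma_R}{A}-8\rho\|A\|_*\big\}.
\]

We first show that $\E Z\le\E Z_R$. Let $g$ be any continuous function on the cube, let $x_A=\ip XA\in[-1,1]$, and let $\epsilon$ be a Rademacher sign independent of $X$. Then
\begin{align*}
2\,\E\max_A\{g(A)+\E x_A^2-x_A^2\}
&\le\max_A\{g(A)+2\E x_A^2\}+\E\max_B\{g(B)-2x_B^2\}\\
&\le\E\max_{A,B}\{g(A)+g(B)+2(x_A^2-x_B^2)\}\\
&\le\E\max_{A,B}\{g(A)+g(B)+4|x_A-x_B|\}\\
&=2\,\E\max_A\{g(A)+4\epsilon x_A\}.
\end{align*}
For the last equality, the absolute value can be dropped by symmetry in $A$ and $B$, after which the maximum splits in two. Now
\[
nZ=\max_A\Big\{-8n\rho\|A\|_*+\sum_{i=1}^n\big(\|A\|_{L_2(\Pi)}^2-\ip{X_i}{A}^2\big)\Big\}.
\]
For $i=1,\dots,n$ in turn, condition on the pairs $(\epsilon_j,X_j)$, $j\ne i$, and let $g$ collect all terms other than the $i$th summand. By the inequality just proved, replacing that summand by $4\epsilon_i\ip{X_i}{A}$ does not decrease the expectation. After $n$ replacements we have $nZ_R$, which proves the claim.

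Next we bound $\E Z_R$. Taking $A=0$ shows that $Z_R\ge0$. By duality, $Z_R=0$ whenever $\|\Sigma_R\|\le2\rho$, and by Markov's inequality this has probability at least $1/2$. Changing one pair $(\epsilon_i,X_i)$ changes $Z_R$ by at most $8/n$. So \eqref{mcd} with $t=\E Z_R$ gives
\[
\tfrac12\le\Prob(Z_R\le0)\le\exp\big(-n(\E Z_R)^2/32\big),\qquad\text{whence}\quad \E Z_R\le\sqrt{\frac{32\log2}{n}} .
\]

Finally, changing one $X_i$ changes $Z$ by at most $1/n$. By \eqref{mcd}, with probability at least $1-1/d$,
\[
Z\le\E Z+\sqrt{\frac{\log d}{2n}}\le\sqrt{\frac{32\log2}{n}}+\sqrt{\frac{\log d}{2n}}\le7\sqrt{\frac{\log d}{n}} .\qedhere
\]
\end{proof}

\section{On the noise assumption}\label{noiseapp}

This appendix is not part of the proof. It shows that the bound $C(\Psi_1+\Psi_2+\Psi_3)$ would be false if Assumption \ref{noise} were imposed only for $i\le n$, or if $C$ could not depend on $c_1$.

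Take $m_1=m_2=m\ge5$, $\ba=\sigma=1$ and $L_0=0$. Let $\mR$ be the $l_1$ norm and let $\Pi$ be uniform on $\mI$. Let $\tilde\mI$ be the union of the diagonal and the first row, each of these positions being observed once, and let $S_0$ be its indicator matrix. Let $\xi_i=0$ on $\Omega$. On $\tilde\Omega$, let the $\xi_i$ be independent, centered and two-valued, equal to $K>1$ with probability $1-1/(8m)$. Choose $\lambda_1=\sqrt K$ and $\lambda_2=16/|\mI|$.

As $n\to\infty$, we have $\rho,\rho_{\mR}\to0$, and $\|W\|_\infty\to1/|\mI|$ in probability. So we can fix $n$, independently of $K$, such that \eqref{tuning} holds with probability at least $3/4$ and $\Psi_1+\Psi_2+\Psi_3\le50/m$.

With probability at least $3/4$, all the $\xi_i$, $i\in\tilde\Omega$, equal $K$. Let $J$ be the matrix of ones. On that event, $\mF(\hat L,\hat S)\le\mF(J,S_0)$ implies
\[
\frac{2(K-1)}N\sum_{(j,k)\in\tilde\mI}(2-\hat L_{jk}-\hat S_{jk})+\sqrt K\,\|\hat L\|_*\le\sqrt K\,m+1+\lambda_2|\tilde\mI|,
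\]
and every summand is non-negative. As $K\to\infty$, any limit point of the feasible matrices $\hat L$ satisfying this inequality has ones on $\tilde\mI$ and nuclear norm at most $m$, which is its trace. It is therefore a Gram matrix of unit vectors, each having inner product one with the first, so it equals $J$.

Thus, for $K$ large, with probability at least $1/2$ condition \eqref{tuning} holds and $\|\hat L-L_0\|_2^2/m^2\ge1/2$. For $m$ large, this contradicts the bound $50C/m$ at confidence level $1-4.5/d$.

\end{document}
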